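# The Beardwood–Halton–Hammersley Theorem for Dependent Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which mixing rates imply the Beardwood–Halton–Hammersley law for the shortest tour through a stationary sequence of points. The law holds almost surely under $\beta$-mixing, with no rate and no density assumption. Under $\alpha$- or $\rho$-mixing at rate $a_n$ it holds when $\sum a_n/n<\infty$. This condition is optimal: for every non-increasing rate with $\sum a_n/n=\infty$ we construct a sequence with uniform marginals and bounded joint densities whose normalised tour length has no limit. In the positive results, dependence enters the limit only through the probability that a point is never repeated. The theorems hold in every dimension $d\ge2$ and also cover the minimal spanning tree.

## 1 Introduction

The length of the shortest tour through many random points is a basic quantity in geometric probability and in the analysis of routing algorithms. Its theory assumes independent points, whereas locations recorded over time, or generated by a Markov chain, are dependent. This paper asks how much serial dependence the law of large numbers for the tour length can tolerate.

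Let $L_n$ be the length of the shortest tour through $n$ i.i.d. points in $[0,1]^d$, $d\ge2$. Beardwood, Halton and Hammersley (1959) proved that
$$
n^{-(d-1)/d}L_n\to c_L\int g(x)^{(d-1)/d}\,dx\quad\text{almost surely},\tag{1}
$$
where $g$ is the density of the absolutely continuous part of the common law and $c_L>0$ depends only on $d$. We call (1) the BHH law. It underlies the partitioning algorithm of Karp (1977), and was extended to other functionals by Steele (1981, 1988), Rhee (1993a) and Redmond and Yukich (1994); see Yukich (1998). For dependent points, the closest work is Arlotto and Steele (2016). They constructed a stationary ergodic sequence, uniform on the square, for which (1) fails. On the positive side, they treated exchangeable sequences and obtained convergence of means for "locally uniform" processes. They also pointed out that "a simple, easily checked, criterion" for a dependent sequence to obey such a law was missing.

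We give such criteria in terms of the classical mixing coefficients and show that the rates cannot be improved. Every $\beta$-mixing sequence obeys a BHH law. An $\alpha$- or $\rho$-mixing rate $a_n$ guarantees one if and only if $\sum a_n/n<\infty$. In particular, the law can fail for strongly mixing sequences, which strengthens the counterexample of Arlotto and Steele.

Our starting point is the approach of Bladt, Glargaard and Henningsen (2025) to conditional extremes. They compare a mixing series with a pseudo-sample of independent blocks, and use that one block seldom contributes two observations to a narrow window. Their estimator therefore has the same limit as for independent data. This effect goes back to Robinson (1983), and Hart (1996) calls it whitening by windowing. We apply it to all windows of a partition at once. Under $\alpha$-mixing the blocks cannot in general be coupled with independent ones. We instead approximate the tour length by counts of occupied windows, and control these counts with a covariance inequality that does not depend on the number of windows.

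Several other papers study dependent point clouds. Paulin (2014) gives concentration inequalities for the tour length under Dobrushin-type dependence. Krebs (2021) identifies the limit of persistent Betti numbers for Markov chains with continuous positive joint densities, under a uniform coupling condition. Gao, Hou and Lin (2026) find the order of nearest-neighbour radii under geometric $\alpha$-mixing. We know of no earlier BHH law under a mixing assumption alone.

Section 2 describes the functionals and the limit. Section 3 states the laws of large numbers and the counterexample. Section 4 treats unbounded support and Markov chains, and Section 5 concludes. The appendices contain the proofs and the background results.

## 2 The functionals

In this section we list the geometric properties that the proofs use and define the limiting constant.

### 2.1 Notation and setting

Fix $d\ge2$ and put $\gamma=(d-1)/d$. Unless stated otherwise, $\{X_t,t\in\mathbb Z\}$ is a strictly stationary sequence in $[0,1]^d$. Its marginal law $\mu$ is arbitrary, and $g$ is the density of the absolutely continuous part of $\mu$. The mixing coefficients $\alpha(n)$, $\beta(n)$ and $\rho(n)$ are recalled in Appendix D.

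We write $\mathcal X_n=\{X_1,\dots,X_n\}$ for the *set* of observed points, $|A|$ for cardinality and $\|x\|$ for the Euclidean norm. The sequence has *no ties* if $\Pr(X_0=X_j)=0$ for all $j\ge1$. Let $\mathcal Q_m$ be the partition of $[0,1]^d$ into $m^d$ cubes that are products of the intervals $[i/m,(i+1)/m)$, the last interval being closed.

### 2.2 Euclidean functionals and their limit

Let $L$ be a non-negative function on the finite subsets of $\mathbb R^d$ with $L(\emptyset)=0$, and put $L_n=L(\mathcal X_n)$.

**Condition 1.** There are constants $c_0,c_L>0$ such that the following hold.

- **1.1** $L(x+sA)=sL(A)$ for all $x\in\mathbb R^d$ and $s>0$.
- **1.2** $|L(A)-L(B)|\le c_0|A\triangle B|^\gamma$ for all finite $A,B\subset[0,1]^d$.
- **1.3** $|L(A)-L(\psi(A))|\le c_0|A|\max_{x\in A}\|\psi(x)-x\|$ for every map $\psi:A\to\mathbb R^d$.
- **1.4** For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $A\subset[0,1]^d$, $|A|\le n$ and $m^d\le\delta n$,
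$$\Big|L(A)-\sum_{Q\in\mathcal Q_m}L(A\cap Q)\Big|\le\varepsilon n^\gamma.$$
- **1.5** The limit (1) holds for every i.i.d. sequence in $[0,1]^d$.

The lengths of the shortest tour and of the minimal spanning tree both satisfy Condition 1; see Appendix C. By 1.2 we have $0\le n^{-\gamma}L_n\le c_0$, so almost sure convergence implies convergence in $L^1$.

Repeated points cost nothing, and the limit must account for them. Define
$$
\theta(x)=\Pr(X_j\ne X_0\text{ for all }j\ge1\mid X_0=x),\qquad
\Lambda=c_L\int\{\theta(x)g(x)\}^\gamma\,dx.\tag{2}
$$
The function $\theta$ is a local version of the escape probability in the Kesten–Spitzer–Whitman theorem on the range of a random walk (Spitzer, 1964). It plays the role of the extremal index in O'Brien (1987).

*Example.* If there are no ties, then $\theta=1$ and $\Lambda$ is the constant in (1). If in addition the marginals are uniform, then $\Lambda=c_L$.

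## 3 Main results

Condition 1 is assumed throughout this section. We first give sufficient conditions for $n^{-\gamma}L_n\to\Lambda$ and then show that the required rate is optimal.

### 3.1 Laws of large numbers

Fix a block length $r\ge1$. The *pseudo-sample* $X_1^\dagger,X_2^\dagger,\dots$ is the concatenation of independent copies of $(X_1,\dots,X_r)$, and $\mathcal X_n^\dagger$ is the set of its first $n$ terms. Put
$$
\theta_r(x)=\frac1r\sum_{i=0}^{r-1}\Pr(X_j\ne X_0\text{ for }1\le j\le i\mid X_0=x),\qquad
\Lambda_r=c_L\int(\theta_rg)^\gamma\,dx.
$$
The first result says that windowing removes all dependence within a block, except for ties.

**Proposition 1.** *For every $r$, $n^{-\gamma}L(\mathcal X_n^\dagger)\to\Lambda_r$ almost surely and in $L^1$. Moreover, $\Lambda_r\to\Lambda$ as $r\to\infty$.*

The next two theorems transfer this limit to the original sequence.

**Theorem 1.** *If $\beta(n)\to0$, then $n^{-\gamma}L_n\to\Lambda$ almost surely and in $L^1$.*

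**Theorem 2.** *If*
$$
\sum_{n\ge1}\frac{\alpha(n)}n<\infty,\tag{3}
$$
*then $n^{-\gamma}L_n\to\Lambda$ almost surely and in $L^1$.*

Without a rate, $\alpha$-mixing still forces $L_n$ to concentrate. An anti-clustering assumption then identifies the limit.

**Theorem 3.** *If $\alpha(n)\to0$, then $n^{-\gamma}(L_n-\mathbb EL_n)\to0$ in $L^1$. If also the pairs $(X_0,X_j)$, $j\ge1$, have densities bounded by one constant $G$, then $n^{-\gamma}L_n\to c_L\int g^\gamma\,dx$ in $L^1$.*

### 3.2 Sharpness of the mixing rate

When (3) fails, near-repetitions at many different time lags can accumulate, even though each range of lags contributes little dependence.

**Theorem 4.** *Let $\{a_n\}$ be positive and non-increasing, with $\sum a_n/n=\infty$. There is a stationary sequence with the following properties.*

1. *$X_0$ is uniform on $[0,1]^d$, and $(X_1,\dots,X_n)$ has a bounded density for every $n$.*
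2. *$4\alpha(n)\le\rho(n)\le a_n$ for all $n\ge1$.*
3. *Almost surely, $n^{-\gamma}L_n$ tends to $0$ along one deterministic subsequence and to $c_L$ along another.*

Thus $n^{-\gamma}L_n$ does not even converge in distribution. The example also shows that the density bound in Theorem 3 cannot be allowed to depend arbitrarily on $j$. Theorems 2 and 4 together give the exact threshold.

**Corollary 1.** *For a positive non-increasing sequence $\{a_n\}$, the following are equivalent.*

1. *$\sum a_n/n<\infty$.*
2. *The law (1) holds for every stationary sequence in $[0,1]^d$ with no ties and $\alpha(n)\le a_n$ for all $n$.*
3. *The same statement holds with $\rho(n)$ in place of $\alpha(n)$.*

*Remark.* The rate $(\log n)^{-1}(\log\log n)^{-c}$ is therefore sufficient exactly when $c>1$. No rate is needed under $\phi$- or $\psi$-mixing, since these imply $\beta$-mixing. Series of the form (3) also occur for partial sums, in the central limit theorem of Ibragimov (1975) and the strong law of Berbee (1987). Our doubling of block lengths in the proof of Theorem 2 follows Ibragimov's method.

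*Remark.* The proof of Theorem 4 borrows from Arlotto and Steele (2016) the idea of alternating between scales with many near-duplicate points and scales that look independent. Superposing independent layers is a standard device for $\rho$-mixing counterexamples; see Bradley (1987). The additional ingredient is a layer that consists mostly of duplicates and yet satisfies $\rho(n)\le a_n$ at every lag.

## 4 Unbounded support and specific models

Many time series models are unbounded or are not started in equilibrium. For the tour length, bounded support can be replaced by the moment condition known from the independent case (Rhee, 1993b).

**Proposition 2.** *Let $L$ be the tour length. Let $\{X_t\}$ be stationary in $\mathbb R^d$, with $\mathbb E\|X_0\|^s<\infty$ for some $s>d/(d-1)$. If $\beta(n)\to0$ or (3) holds, then $n^{-\gamma}L_n\to\Lambda<\infty$ almost surely.*

**Proposition 3.** *Assume Condition 1. Let $\{X_t,t\ge0\}$ be an aperiodic positive Harris recurrent Markov chain on $[0,1]^d$, with any initial law. Then $n^{-\gamma}L_n\to\Lambda$ almost surely, where $\Lambda$ is computed from the stationary chain.*

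*Example.* Suppose such a chain is a Metropolis–Hastings sampler with target density $g$ and absolutely continuous proposals. Let $a(x)$ be the probability that the move proposed from $x$ is accepted. Once the chain has left $x$, it almost surely never returns to that exact point. Hence $\theta=a$, and
$$n^{-\gamma}L_n\to c_L\int\{a(x)g(x)\}^\gamma\,dx\quad\text{almost surely}.$$

## 5 Conclusion and outlook

The BHH law holds under $\beta$-mixing at any rate, and convergence of $\sum a_n/n$ is the exact rate condition under $\alpha$- and $\rho$-mixing. These are statements about mixing classes; we do not characterise the individual stationary sequences that obey the law. We also leave open whether the convergence in Theorem 3 is almost sure, and how fast the limit is approached under polynomial mixing.

## Appendix A: Proofs of main results from Section 3

### A.1 Proof of Theorem 1 (Strong law, $\beta$-mixing)

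We first treat the pseudo-sample. The reduction to independent points in small cubes resembles the treatment of locally uniform processes by Arlotto and Steele (2016).

*Proof of Proposition 1.* Let $\Xi_k$ be the set of points in the $k$th block. Counting each point at its last occurrence gives, for Borel sets $B$,
$$
\mathbb E|\Xi_1\cap B|=\sum_{i=1}^r\Pr(X_i\in B,\ X_j\ne X_i\text{ for }i<j\le r)=r\int_B\theta_r\,d\mu.
$$
Let $\Xi_k^m$ consist of the points of $\Xi_k$ that share their cube of $\mathcal Q_m$ with no other point of $\Xi_k$. Distinct points lie in different cubes for large $m$. By dominated convergence,
$$\delta_m:=\mathbb E|\Xi_1\setminus\Xi_1^m|\to0.$$
Let $\nu_m$ be the mean measure of $\Xi_1^m$, and $g_m$ the density of its absolutely continuous part. Then $g_m\le r\theta_rg$ and $\int(r\theta_rg-g_m)\,dx\le\delta_m$. Subadditivity and concavity of $y\mapsto y^\gamma$ yield
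$$
0\le\int(r\theta_rg)^\gamma dx-\int g_m^\gamma\,dx\le\delta_m^\gamma.\tag{4}
$$

Fix $Q\in\mathcal Q_m$ with $\nu_m(Q)>0$. The sets $\Xi_k^m\cap Q$ are i.i.d., and each has at most one point. The successive points so obtained are therefore i.i.d. with law $\nu_m(\cdot\cap Q)/\nu_m(Q)$. Their number in the first $K$ blocks is almost surely asymptotic to $K\nu_m(Q)$. By 1.5,
$$
K^{-\gamma}L\Big(\bigcup_{k\le K}\Xi_k^m\cap Q\Big)\to c_L\int_Qg_m^\gamma\,dx\quad\text{a.s.}
$$
This also holds when $\nu_m(Q)=0$. Summing over $Q$ and using 1.4 with $m$ fixed, we get
$$
K^{-\gamma}L\Big(\bigcup_{k\le K}\Xi_k^m\Big)\to c_L\int g_m^\gamma\,dx\quad\text{a.s.}
$$
By 1.2 and the ordinary strong law,
$$
\limsup_{K\to\infty}K^{-\gamma}\Big|L(\mathcal X_{Kr}^\dagger)-L\Big(\bigcup_{k\le K}\Xi_k^m\Big)\Big|\le c_0\delta_m^\gamma\quad\text{a.s.}
$$
Letting $m\to\infty$ and using (4) gives $(Kr)^{-\gamma}L(\mathcal X_{Kr}^\dagger)\to\Lambda_r$ almost surely. An incomplete block changes $L$ by at most $c_0r^\gamma$, so the limit holds along all $n$.

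Finally, $\theta_r$ is a Cesàro mean of functions that decrease to $\theta$, and $g^\gamma$ is integrable on the cube. Hence $\Lambda_r\to\Lambda$. ∎

*Proof of Theorem 1.* We couple the blocks successively, as in Berbee (1979), and count the failures with the ergodic theorem. Fix $r,\ell\ge1$ and put
$$
t_k=k(r+\ell),\qquad V_k=(X_{t_k-r+1},\dots,X_{t_k}),\qquad\mathcal F_k=\sigma(X_t:t\le t_k).
$$
Let $P$ be the law of $V_1$, let $P_k$ be the conditional law of $V_k$ given $\mathcal F_{k-1}$, and put $b_k=\|P_k-P\|_{TV}$. Then $\mathbb Eb_k\le\beta(\ell)$. The shift is mixing, so its $(r+\ell)$th power is ergodic. Thus $\{b_k\}$ is stationary and ergodic.

Take i.i.d. uniform variables $\zeta_k$, independent of $\{X_t\}$, and use $\zeta_k$ for the following randomisation. With probability $\frac{d(P_k\wedge P)}{dP_k}(V_k)$ set $V_k^\dagger=V_k$. Otherwise draw $V_k^\dagger$ from $(P-P_k\wedge P)/b_k$.

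Let $\mathcal G_k=\mathcal F_k\vee\sigma(\zeta_1,\dots,\zeta_k)$. Then $V_k^\dagger$ is $\mathcal G_k$-measurable. Given $\mathcal G_{k-1}$, it has law $P$ and differs from $V_k$ with probability $b_k$. So the $V_k^\dagger$ are i.i.d. and form a pseudo-sample with block length $r$. The strong law for bounded martingale differences and the ergodic theorem give
$$
\frac1K\sum_{k\le K}1_{\{V_k^\dagger\ne V_k\}}\to\mathbb Eb_1\le\beta(\ell)\quad\text{a.s.}
$$
For $t_K\le n<t_{K+1}$ we have
$$
|\mathcal X_n\triangle\mathcal X_{Kr}^\dagger|\le K\ell+(r+\ell)+2r\sum_{k\le K}1_{\{V_k^\dagger\ne V_k\}}.
$$
By 1.2 and Proposition 1, almost surely,
$$
\limsup_{n\to\infty}\Big|n^{-\gamma}L_n-\Big(\frac r{r+\ell}\Big)^\gamma\Lambda_r\Big|\le c_0\Big(\frac\ell r+2\beta(\ell)\Big)^\gamma.
$$
Let $r\to\infty$ and then $\ell\to\infty$. ∎

### A.2 Proof of Theorem 2 (Strong law, $\alpha$-mixing)

A *window family* $\mathcal B$ is a finite family of disjoint Borel subsets of $[0,1]^d$. Its occupancy count is
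$$N_{\mathcal B}(A)=|\{B\in\mathcal B:A\cap B\ne\emptyset\}|.$$
We begin with a deterministic reduction of $L$ to such counts.

**Lemma 1.** *For every $\varepsilon>0$ there is $H<\infty$ with the following property. For all large $n$ there is a finite linear combination $\Phi_n=n^{-1}\sum_ib_{n,i}N_{\mathcal B_{n,i}}$ such that $\sum_i|b_{n,i}|\le H$, every window has volume at most $H/n$, and*
$$
|n^{-\gamma}L(A)-\Phi_n(A)|\le\varepsilon\qquad\text{for all }A\subset[0,1]^d\text{ with }|A|\le n.
$$

*Proof.* Take $\delta$ from 1.4 for $\varepsilon/2$. For $n\ge1/\delta$ put $m=\lfloor(\delta n)^{1/d}\rfloor$, so that $n^{1/d}/m\le2\delta^{-1/d}$. Let $\psi$ send each point to the centre of its cell in $\mathcal Q_{mq}$. By 1.3,
$$|L(A)-L(\psi(A))|\le c_0n\sqrt d/(mq)\le\varepsilon n^\gamma/2$$
for a large integer $q$ that does not depend on $n$. By 1.4,
$$
\Big|L(A)-\sum_{Q\in\mathcal Q_m}L(\psi(A)\cap Q)\Big|\le\varepsilon n^\gamma.
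$$

Let $\mathcal Z$ be the set of centres of the cells of $\mathcal Q_q$. Every function of $P\subset\mathcal Z$ is a multilinear polynomial in the indicators $1_{\{z\notin P\}}$, $z\in\mathcal Z$. Since $L(\emptyset)=0$, there are constants $b_{P'}$, independent of $n$, with
$$
L(P)=\sum_{\emptyset\ne P'\subset\mathcal Z}b_{P'}1_{\{P\cap P'\ne\emptyset\}},\qquad P\subset\mathcal Z.
$$
Rescaling $Q\in\mathcal Q_m$ to the unit cube labels its $q^d$ cells by $\mathcal Z$. Let $Q(P')$ be the union of the cells with labels in $P'$, and let $\mathcal B_{P'}=\{Q(P'):Q\in\mathcal Q_m\}$. By 1.1,
$$
n^{-\gamma}\sum_{Q\in\mathcal Q_m}L(\psi(A)\cap Q)=\frac1n\sum_{P'}\frac{n^{1/d}}m\,b_{P'}N_{\mathcal B_{P'}}(A).
$$
Take this as $\Phi_n(A)$. The absolute sum of its coefficients is at most $2\delta^{-1/d}\sum|b_{P'}|$. Each window has volume at most $m^{-d}\le2^d/(\delta n)$. ∎

We next study how occupancy counts change when the sample size doubles. For integers $h\ge1$ put $u_B(h)=\Pr(\mathcal X_h\cap B=\emptyset)$ and
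$$
e_{\mathcal B}(h)=\frac1h\sum_{B\in\mathcal B}|u_B(2h)-u_B(h)^2|,\qquad
v(h)=\frac1{h^2}\sup_{\mathcal B}\operatorname{var}N_{\mathcal B}(\mathcal X_h).
$$
The supremum is over all window families, and $v(h)\le1$. Put also
$$\kappa(h)=\alpha(\lceil\sqrt h\rceil)+h^{-1/2}.$$

**Lemma 2.** *For all $h\ge1$ and all window families $\mathcal B$,*
$$
e_{\mathcal B}(h)\le8\kappa(h),\qquad v(2h)\le\tfrac34v(h)+63\kappa(h).\tag{5}
$$

*Proof.* Put $\ell=\lceil\sqrt h\rceil$, so that $\ell\le\min(h,2\sqrt h)$. Let $S\subset\mathcal B$ be the set of windows visited at times $1,\dots,h$. Let $T$ be the set visited at times $h+\ell+1,\dots,2h+\ell$. The union of these two time ranges arises from $\{1,\dots,2h\}$ by removing $\ell$ indices and adding $\ell$ others. Hence, with $Z=|S\cup T|$,
$$
\sum_{B\in\mathcal B}|u_B(2h)-\Pr(B\notin S\cup T)|\le2\ell,\qquad|N_{\mathcal B}(\mathcal X_{2h})-Z|\le\ell.\tag{6}
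$$

The indicator vectors $1_S,1_T\in\mathbb R^{\mathcal B}$ have Euclidean norm at most $\sqrt h$, however many windows there are. Multiply the $B$th coordinate of $1_S$ by the sign of $\operatorname{cov}(1_{\{B\in S\}},1_{\{B\in T\}})$ and apply Lemma 5 of Appendix D. This gives
$$
\sum_B|\Pr(B\notin S\cup T)-u_B(h)^2|=\sum_B|\operatorname{cov}(1_{\{B\in S\}},1_{\{B\in T\}})|\le8h\alpha(\ell).
$$
Together with (6), this proves the first bound.

For the second bound, write $Z=|S|+|T|-|S\cap T|=\langle\xi,\eta\rangle$, where
$$
\xi=(|S|/\sqrt h,\ \sqrt h,\ 1_S),\qquad\eta=(\sqrt h,\ |T|/\sqrt h,\ -1_T).
$$
Both vectors have squared norm at most $3h$. Let $T^*$ be a copy of $T$ independent of $S$, and put $Z^*=|S\cup T^*|$. Applying Lemma 5 to $(\xi,\eta)$ and to $(\xi\otimes\xi,\eta\otimes\eta)$ gives
$$
|\mathbb EZ-\mathbb EZ^*|\le24h\alpha(\ell),\qquad|\mathbb E[Z^2]-\mathbb E[(Z^*)^2]|\le72h^2\alpha(\ell).
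$$
Since $0\le Z,Z^*\le2h$, it follows that
$$\operatorname{var}Z\le\operatorname{var}Z^*+168h^2\alpha(\ell).$$

Given $S$, the variable $Z^*-|S|$ has the law of the occupancy count of $\mathcal X_h$ for the fixed family $\mathcal B\setminus S$. So $\operatorname{var}(Z^*\mid S)\le h^2v(h)$, and likewise $\operatorname{var}(Z^*\mid T^*)\le h^2v(h)$. The Efron–Stein inequality yields $\operatorname{var}Z^*\le2h^2v(h)$. By (6) and the triangle inequality for standard deviations,
$$
\sqrt{v(2h)}\le\{\tfrac12v(h)+42\alpha(\ell)\}^{1/2}+h^{-1/2}.
$$
Now square and use $(y+z)^2\le\frac32y^2+3z^2$. ∎

The next lemma replaces the coupling used under $\beta$-mixing.

**Lemma 3.** *Let $n=2^kr$, and let the pseudo-sample have block length $r$. Then*
$$
\frac1n\big|\mathbb EN_{\mathcal B}(\mathcal X_n)-\mathbb EN_{\mathcal B}(\mathcal X_n^\dagger)\big|\le\frac12\sum_{j=0}^{k-1}e_{\mathcal B}(2^jr).
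$$

*Proof.* The set $\mathcal X_n^\dagger$ misses $B$ with probability $u_B(r)^{2^k}$. Telescope through the numbers $u_B(2^jr)^{2^{k-j}}$, $0\le j\le k$, using $|y^i-z^i|\le i|y-z|$ on $[0,1]$. This gives
$$
|u_B(n)-u_B(r)^{2^k}|\le\sum_{j=0}^{k-1}2^{k-j-1}\,|u_B(2^{j+1}r)-u_B(2^jr)^2|.
$$
Sum over $B$ and divide by $n$. ∎

*Proof of Theorem 2.* Put $\Delta(r)=\sum_{k\ge0}\kappa(2^kr)$. By (3) and Cauchy condensation,
$$\sum_{k\ge0}\alpha(\lceil2^{k/2}\rceil)\le2\sum_{j\ge0}\alpha(2^j)<\infty.$$
Thus $\Delta(1)<\infty$. Since $\kappa$ decreases to zero, dominated convergence gives $\Delta(r)\to0$. Summing the recursion in (5) shows that
$$\sum_{k\ge0}v(2^kr)\le4\{1+63\Delta(r)\}<\infty.$$

Fix $\varepsilon>0$ and take $\Phi_n$ and $H$ from Lemma 1. Fix $r$ and let $n=2^kr$. Since $\operatorname{var}\Phi_n(\mathcal X_n)\le H^2v(n)$, Chebyshev's inequality and the Borel–Cantelli lemma give
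$$\Phi_n(\mathcal X_n)-\mathbb E\Phi_n(\mathcal X_n)\to0\quad\text{a.s. as }k\to\infty.$$
By Lemmas 2 and 3,
$$|\mathbb E\Phi_n(\mathcal X_n)-\mathbb E\Phi_n(\mathcal X_n^\dagger)|\le4H\Delta(r).$$
Apply Lemma 1 to both $\mathcal X_n$ and $\mathcal X_n^\dagger$, and use $n^{-\gamma}\mathbb EL(\mathcal X_n^\dagger)\to\Lambda_r$. We obtain, almost surely,
$$
\limsup_{k\to\infty}\big|(2^kr)^{-\gamma}L_{2^kr}-\Lambda\big|\le2\varepsilon+4H\Delta(r)+|\Lambda_r-\Lambda|.\tag{7}
$$

It remains to fill the gaps between these subsequences. Fix an integer $R$. For $n\ge R$ choose $k$ with $2^kR\le n<2^{k+1}R$, and put $r=\lfloor2^{-k}n\rfloor$ and $n'=2^kr$. Then $R\le r<2R$ and $0\le n-n'\le n/R$. By 1.2,
$$
|n^{-\gamma}L_n-(n')^{-\gamma}L_{n'}|\le c_0R^{-\gamma}+c_0\{1-(n'/n)^\gamma\}\le2c_0R^{-\gamma}.\tag{8}
$$
Only finitely many values of $r$ occur, so (7) gives
$$
\limsup_{n\to\infty}|n^{-\gamma}L_n-\Lambda|\le2\varepsilon+2c_0R^{-\gamma}+\sup_{r\ge R}\{4H\Delta(r)+|\Lambda_r-\Lambda|\}\quad\text{a.s.}
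$$
Let $R\to\infty$ and then $\varepsilon\to0$. ∎

### A.3 Proof of Theorem 3 (Weak law without a rate)

Fix $\varepsilon>0$ and $r$, take $\Phi_n$ and $H$ from Lemma 1, and let $n=2^kr$. Since $\kappa(h)\to0$, the recursion in (5) gives $v(n)\to0$ as $k\to\infty$. Moreover,
$$n^{-\gamma}\mathbb E|L_n-\mathbb EL_n|\le2\varepsilon+H\sqrt{v(n)}.$$
As $\varepsilon$ is arbitrary, the first claim holds along each sequence $2^kr$. By (8) it holds along all $n$.

Now assume the density bound. Then $G\ge1$, the law $\mu$ has density at most $G$, and there are no ties. In particular $\Lambda_r=\Lambda$ for all $r$. The quantity $u_B(2h)-u_B(h)^2$ is the covariance of the indicators that $B$ is visited during $1,\dots,h$ and during $h+1,\dots,2h$. Union bounds give
$$|u_B(2h)-u_B(h)^2|\le G^2h^2\operatorname{vol}(B)^2.$$
For each family $\mathcal B$ occurring in $\Phi_n$ we have $\sum_B\operatorname{vol}(B)^2\le H/n$, and hence $e_{\mathcal B}(h)\le G^2Hh/n$. By Lemmas 2 and 3,
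$$
|\mathbb E\Phi_n(\mathcal X_n)-\mathbb E\Phi_n(\mathcal X_n^\dagger)|\le\frac H2\sum_{i=1}^k\min\{8\kappa(2^{k-i}r),\ G^2H2^{-i}\}.
$$
The right side tends to zero as $k\to\infty$, by dominated convergence. Lemma 1 and Proposition 1 now give $\limsup_k|n^{-\gamma}\mathbb EL_n-\Lambda|\le2\varepsilon$. Let $\varepsilon\to0$, use (8) again, and combine with the first claim. ∎

### A.4 Proof of Theorem 4 (Counterexample)

We first construct one layer. It uses a Poisson process of subsets of $\mathbb Z$, as in Forsström, Gantert and Steif (2024). At each time we select an extremal Poisson point, as in the representation of max-stable processes by de Haan (1984).

**Lemma 4.** *Let $\{a_n\}$ be as in Theorem 4, let $\varepsilon>0$, and let $D\ge1$ be an integer. There is a stationary sequence $\{U_t\}$ with uniform marginals on $[0,1]^d$ such that:*

1. *it is $m$-dependent for some finite $m$, and any $D$ consecutive terms are independent;*
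2. *$\mathbb E|\{U_1,\dots,U_n\}|\le\varepsilon n$ for all large $n$;*
3. *its $\rho$-mixing coefficients satisfy $\rho(n)\le a_n$ for all $n\ge1$.*

*Proof.* Choose an integer $M\ge2$ with $M^{-1/2}+e^{-\sqrt M/2}<\varepsilon$. Since $a_{Mi}/i\ge\sum_{Mi\le j<M(i+1)}a_j/j$, the series $\sum_ia_{Mi}/i$ diverges. We can therefore choose $D'$ with
$$W:=\sum_{i=D}^{D'}\frac{a_{Mi}}i\ge\pi M^4.$$
Define a probability mass function by $p(i)=a_{Mi}/(iW)$ for $D\le i\le D'$, and $p(i)=0$ otherwise.

For $C=\{t_1<\dots<t_k\}\subset\mathbb Z$ put
$$w(C)=\prod_{i<k}p(t_{i+1}-t_i),$$
so that singletons have weight one. Let $\mathcal C$ be the collection of sets with $1\le|C|\le M$ and $w(C)>0$. For $i\le k\le M$, the sets of size $k$ with a prescribed $i$th element have total weight one. Hence the sets in $\mathcal C$ with a given minimum, or a given maximum, have total weight $M$. Those containing a given integer have total weight $M(M+1)/2$.

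Let $\Pi$ be a Poisson process of triples $(C,y,x)\in\mathcal C\times(0,\infty)\times[0,1]^d$ with intensity $w(C)\,dy\,dx$. Among the triples with $t\in C$, almost surely exactly one has the smallest $y$. Let $U_t$ be its $x$-coordinate. The sequence $\{U_t\}$ is stationary with uniform marginals.

*Property 1.* Every set in $\mathcal C$ has diameter less than $MD'$ and contains at most one of any $D$ consecutive integers. Both claims follow because the restrictions of $\Pi$ to disjoint regions are independent.

*Property 2.* Put $y_0=M^{-3/2}$. Each distinct value among $U_1,\dots,U_n$ comes either from a triple with $y\le y_0$ whose set meets $[1,n]$, or from a time covered by no triple with $y\le y_0$. Therefore
$$
\mathbb E|\{U_1,\dots,U_n\}|\le y_0M(n+MD')+ne^{-y_0M(M+1)/2}.
$$
By the choice of $M$, this is at most $\varepsilon n$ for large $n$.

*Property 3.* If $k\le M$ steps sum to $j$, then one of them is at least $j/M$. Conditioning on the other steps gives
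$$p^{*k}(j)\le k\max_{i\ge j/M}p(i)\le\frac{M^2a_j}{jW},$$
and so
$$
\sum_{k=1}^Mp^{*k}(j)\le\frac{M^3a_n}{jW}\qquad\text{for }j\ge n.\tag{9}
$$

Fix $n\ge1$, and write $C^-=C\cap(-\infty,0]$ and $C^+=C\cap[n,\infty)$. Let $\Pi_1$ consist of the triples $(C^-,y,x)$ with $C^-\ne\emptyset$, and $\Pi_2$ of the triples $(C^+,y,x)$ with $C^+\ne\emptyset$. Then $\{U_t,t\le0\}$ is a function of $\Pi_1$, and $\{U_t,t\ge n\}$ is a function of $\Pi_2$.

The intensity of $\Pi_1$ is $w_1(A)\,dy\,dx$, where $A$ ranges over the sets of $\mathcal C$ contained in $(-\infty,0]$ and
$$w(A)\le w_1(A)=\sum_{C:\,C^-=A}w(C)\le Mw(A).$$
The intensity of $\Pi_2$ has the same form, with weights $w_2(B)\in[w(B),Mw(B)]$ for $B\subset[n,\infty)$.

We verify the hypothesis of Lemma 6 of Appendix D. Let $f_1,f_2$ be square integrable for these two intensities. Fix $(y,x)$ and omit it from the notation. A set $C$ with $C^-=A$ and $C^+=B$ consists of $A$, $B$ and a chain of fewer than $M$ steps from $s=\max A$ to $t=\min B$. By (9), the total weight of such sets is at most
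$$w(A)w(B)\frac{M^3a_n}{W(t-s)}.$$
For $s\le0$ and $t\ge n$ put
$$
F_1(s)=\sum_{\max A=s}w(A)|f_1(A)|,\qquad F_2(t)=\sum_{\min B=t}w(B)|f_2(B)|.
$$
The weights in each sum add up to $M$. By Cauchy–Schwarz, $\sum F_i^2\le M\sum w_if_i^2$ for $i=1,2$. Hilbert's inequality now gives
$$
\begin{aligned}
\sum_{C:\,C^-\ne\emptyset,\,C^+\ne\emptyset}w(C)|f_1(C^-)f_2(C^+)|
&\le\frac{M^3a_n}W\sum_{s\le0,\ t\ge n}\frac{F_1(s)F_2(t)}{t-s}\\
&\le\frac{\pi M^4a_n}W\Big(\sum w_1f_1^2\Big)^{1/2}\Big(\sum w_2f_2^2\Big)^{1/2}.
\end{aligned}
$$
The constant is at most $a_n$. Integrate over $(y,x)$ and apply Cauchy–Schwarz once more. Lemma 6 then yields $\rho(n)\le a_n$. ∎

*Proof of Theorem 4.* We choose independent layers $U^{(1)},U^{(2)},\dots$ from Lemma 4 and integers $0=m_0<m_1<\cdots$. In each coordinate, the binary digits of $X_t$ in positions $m_{k-1}+1,\dots,m_k$ are defined to be those of $U_t^{(k)}$.

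The choices are made inductively, starting from $D_1=1$. Given $m_{k-1}$ and $D_k$, take $U^{(k)}$ from Lemma 4 with $D=D_k$ and $\varepsilon=4^{-k}2^{-dm_{k-1}}$. Choose $n_k>D_k$ with
$$
\mathbb E|\{U_1^{(k)},\dots,U_{n_k}^{(k)}\}|\le4^{-k}2^{-dm_{k-1}}n_k,\tag{10}
$$
and then $m_k>m_{k-1}$ with $2^{m_k}\ge n_k$.

Let $X^{[k]}$ be the auxiliary sequence whose first $m_k$ digits are those defined so far and whose remaining digits are new independent fair bits. It is stationary and $m$-dependent for some $m$, has uniform marginals, and has no ties. By Theorem 1 we can choose $D_{k+1}>n_k$ such that
$$
\Pr\Big(\big|D_{k+1}^{-\gamma}L(\{X_1^{[k]},\dots,X_{D_{k+1}}^{[k]}\})-c_L\big|>1/k\Big)\le2^{-k}.\tag{11}
$$
This completes the induction. The resulting sequence $\{X_t\}$ is stationary.

*Property 1.* The digits of $X_0$ are independent fair bits, so $X_0$ is uniform. For every $l>k$ we have $D_l\ge D_{k+1}$, so the first $D_{k+1}$ terms of $U^{(l)}$ are i.i.d. uniform. Consequently
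$$
(X_1,\dots,X_n)\overset d=(X_1^{[k]},\dots,X_n^{[k]})\qquad\text{for }n\le D_{k+1}.\tag{12}
$$
The right side has a density bounded by $2^{dm_kn}$. Since $D_k\to\infty$, this covers every $n$.

*Property 2.* The point $X_t$ is a function of $(U_t^{(k)})_{k\ge1}$, and the layers are independent. The Csáki–Fischer theorem bounds $\rho(n)$ by the supremum of the coefficients of the layers, which is at most $a_n$.

*Property 3.* By (11), (12) and the Borel–Cantelli lemma, $D_k^{-\gamma}L_{D_k}\to c_L$ almost surely.

For the other subsequence, let $\psi_k$ truncate every coordinate after $m_k$ digits. Then $\psi_k(X_t)$ is determined by the first $m_{k-1}$ digits of $X_t$ and by $U_t^{(k)}$. Hence
$$|\psi_k(\mathcal X_{n_k})|\le2^{dm_{k-1}}|\{U_1^{(k)},\dots,U_{n_k}^{(k)}\}|.$$
By (10), Markov's inequality and the Borel–Cantelli lemma, almost surely $|\psi_k(\mathcal X_{n_k})|\le2^{-k}n_k$ for all large $k$. For such $k$, conditions 1.2 and 1.3 give
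$$
L_{n_k}\le c_0(2^{-k}n_k)^\gamma+c_0n_k\sqrt d\,2^{-m_k}\le c_0(2^{-k}n_k)^\gamma+c_0\sqrt d.
$$
Thus $n_k^{-\gamma}L_{n_k}\to0$ almost surely. ∎

## Appendix B: Proofs of results from Section 4

Here and in Appendix C, cst denotes constants that depend only on $d$.

*Proof of Proposition 2.* Let $R=2^{k_0}$ and $X_t^R=X_t1_{\{\|X_t\|\le R\}}$. Truncation does not increase the mixing coefficients, and it leaves $g$ and $\theta$ unchanged on $\{0<\|x\|\le R\}$. After rescaling to the unit cube, Theorem 1 or 2 gives
$$
n^{-\gamma}L(\mathcal X_n^R)\to c_L\int_{\|x\|\le R}(\theta g)^\gamma dx\quad\text{a.s.}
$$
Let $N_k$ be the number of $t\le n$ with $2^k<\|X_t\|\le2^{k+1}$. These points and the origin lie on a tour of length at most $\mathrm{cst}\,2^kN_k^\gamma$. If $N_k>0$ for some $k\ge k_0$, then the origin belongs to $\mathcal X_n^R$, and the tours can be joined there. Since the tour length is monotone under inclusion,
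$$
L(\mathcal X_n^R)-2R\le L_n\le L(\mathcal X_n^R)+\mathrm{cst}\sum_{k\ge k_0}2^kN_k^\gamma.
$$
Hölder's inequality gives
$$
n^{-\gamma}\sum_{k\ge k_0}2^kN_k^\gamma\le\Big(\frac1n\sum_{t=1}^n\|X_t\|^s\Big)^\gamma\Big(\sum_{k\ge k_0}2^{kd(1-s\gamma)}\Big)^{1/d}.
$$
The first factor has a finite almost sure limit, by the ergodic theorem. The second is finite and tends to zero as $k_0\to\infty$, because $s\gamma>1$. Letting $n\to\infty$ and then $k_0\to\infty$ proves both the convergence and the finiteness of $\Lambda$. ∎

*Proof of Proposition 3.* Let $P$ be the transition kernel and $\mu$ its invariant law. For every initial law $\nu$ we have $\|\nu P^n-\mu\|_{TV}\to0$ (Meyn and Tweedie, 2009, Theorem 13.3.3). For the stationary chain,
$$\beta(n)=\int\|P^n(x,\cdot)-\mu\|_{TV}\,\mu(dx)\to0.$$
By Theorem 1, the event $\{n^{-\gamma}L_n\to\Lambda\}$ has probability one under $\mu$. By 1.2 this event is shift invariant. Its probability under $\nu$ therefore equals its probability under $\nu P^n$, which tends to one. ∎

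## Appendix C: Geometric conditions for tours and spanning trees

The estimates in this appendix are classical; see Yukich (1998, Chapter 3).

### C.1 The shortest tour

We use two facts. First, any $k$ points in $[0,1]^q$, $1\le q\le d$, lie on a tour of length at most $\mathrm{cst}\,k^{(q-1)/q}$ (Few, 1955). Second, a connected multigraph with even degrees whose vertices include $A$ has length at least $L(A)$, as one sees by shortcutting an Euler circuit.

Condition 1.1 is clear, and 1.5 is the theorem of Beardwood, Halton and Hammersley. The functional is monotone and satisfies $L(A\cup B)\le L(A)+L(B)+2\sqrt d$. Hence $0\le L(A)-L(A\cap B)\le\mathrm{cst}|A\setminus B|^\gamma$, which gives 1.2.

For 1.3, the map $\psi$ changes the length of each edge by at most $2\max\|\psi(x)-x\|$. Apply this first to an optimal tour of $A$. Then apply it to a tour of $A$ that runs through the fibres of $\psi$ in the order of an optimal tour of $\psi(A)$.

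For 1.4, join optimal tours of the non-empty sets $A\cap Q$ by a tour through one point of each. This gives
$$
L(A)\le\sum_QL(A\cap Q)+\mathrm{cst}\,m^{d-1}.\tag{13}
$$
Conversely, regard an optimal tour of $A$ as a closed curve. Let $\ell_Q$ be the length it travels in $Q$, so that $\sum_Q\ell_Q=L(A)$. Suppose $A\cap Q\ne\emptyset$. If the curve stays in $Q$, then $L(A\cap Q)\le\ell_Q$.

Otherwise, $A\cap Q$ is covered by at most $|A\cap Q|$ maximal arcs of the curve in $Q$, whose endpoints lie on $\partial Q$. By Few's bound on each facet, these endpoints, listed with multiplicity, lie on a closed polygon of length at most $\mathrm{cst}\,m^{-1}|A\cap Q|^{(d-2)/(d-1)}$. The arcs, the polygon, and a second copy of every other edge of the polygon form a connected multigraph with even degrees. Summing over $Q$ and using Jensen's inequality, we get
$$
\sum_QL(A\cap Q)\le L(A)+\mathrm{cst}\,m^{1/(d-1)}n^{(d-2)/(d-1)}.\tag{14}
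$$
When $m^d\le\delta n$, the error terms in (13) and (14) are at most $\mathrm{cst}\,(\delta^\gamma+\delta^{1/(d(d-1))})n^\gamma$. This proves 1.4.

### C.2 The minimal spanning tree

Condition 1.1 is clear, and 1.5 is due to Steele (1988). For 1.3, the image of a spanning tree of $A$ connects $\psi(A)$. Conversely, lifting the edges of a spanning tree of $\psi(A)$ and joining each fibre by a path gives a spanning tree of $A$. Edge lengths change as in C.1.

Yukich (1998, Chapters 2–3) proves 1.2 and (13) for this functional. He also gives a boundary version $L_B\le L$ that is superadditive over subcubes and satisfies $L(A)-L_B(A)=o(|A|^\gamma)$ on the unit cube. Thus for every $\varepsilon>0$ there is $c_\varepsilon$ such that
$$
\sum_QL(A\cap Q)\le L(A)+\frac1m\sum_Q\Big(\frac\varepsilon2|A\cap Q|^\gamma+c_\varepsilon\Big)\le L(A)+\frac\varepsilon2n^\gamma+c_\varepsilon m^{d-1}.
$$
Together with (13), this gives 1.4.

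## Appendix D: Background on mixing and covariance inequalities

### Mixing

The facts in this subsection can be found in Bradley (2005). For $\sigma$-fields $\mathcal F$ and $\mathcal G$, define
$$
\begin{aligned}
\alpha(\mathcal F,\mathcal G)&=\sup_{A\in\mathcal F,\,B\in\mathcal G}|\Pr(A\cap B)-\Pr(A)\Pr(B)|,\\
\beta(\mathcal F,\mathcal G)&=\sup\tfrac12\sum_{i,j}|\Pr(A_i\cap B_j)-\Pr(A_i)\Pr(B_j)|,\\
\rho(\mathcal F,\mathcal G)&=\sup\{|\operatorname{corr}(Y,Z)|:Y\in L^2(\mathcal F),\ Z\in L^2(\mathcal G)\}.
\end{aligned}
$$
The second supremum is over finite partitions from $\mathcal F$ and $\mathcal G$. The coefficients $\alpha(n)$, $\beta(n)$ and $\rho(n)$ are obtained by taking $\mathcal F=\sigma(X_t:t\le0)$ and $\mathcal G=\sigma(X_t:t\ge n)$.

We have $2\alpha\le\beta$ and $4\alpha\le\rho$. For bounded real variables $Y$ and $Z$, measurable for $\mathcal F$ and $\mathcal G$ respectively,
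$$|\operatorname{cov}(Y,Z)|\le4\alpha(\mathcal F,\mathcal G)\|Y\|_\infty\|Z\|_\infty.$$
With $\|P-P'\|_{TV}=\sup_B|P(B)-P'(B)|$, every random vector $V$ satisfies
$$\mathbb E\|\mathcal L(V\mid\mathcal F)-\mathcal L(V)\|_{TV}=\beta(\mathcal F,\sigma(V)).$$
The Csáki–Fischer theorem states that, if the $\sigma$-fields $\mathcal F_k\vee\mathcal G_k$ are independent, then
$$\rho\Big(\bigvee_k\mathcal F_k,\bigvee_k\mathcal G_k\Big)=\sup_k\rho(\mathcal F_k,\mathcal G_k).$$

### Inequalities

We use three classical inequalities.

- *Efron–Stein.* If $S$ and $T$ are independent and $Z=f(S,T)\in L^2$, then $\operatorname{var}Z\le\mathbb E\operatorname{var}(Z\mid S)+\mathbb E\operatorname{var}(Z\mid T)$.
- *Hilbert.* For $y,z\in\ell^2$, $\sum_{i,j\ge0}|y_iz_j|/(i+j+1)\le\pi\|y\|_2\|z\|_2$.
- *Grothendieck*, with the bound on the constant from Krivine (1979). Suppose a finite real matrix satisfies $|\sum m_{ij}s_it_j|\le1$ for all $s_i,t_j\in[-1,1]$. Then $|\sum m_{ij}\langle y_i,z_j\rangle|\le2$ for all $y_i,z_j$ in the unit ball of a real Hilbert space.

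The next lemma is a form of the Hilbert space covariance inequality of Dehling and Philipp (1982).

**Lemma 5.** *Let $\xi$ and $\eta$ take finitely many values in a Euclidean space. Suppose they are measurable for $\mathcal F$ and $\mathcal G$ respectively, with $\|\xi\|\le a$ and $\|\eta\|\le b$. Then*
$$|\mathbb E\langle\xi,\eta\rangle-\langle\mathbb E\xi,\mathbb E\eta\rangle|\le8ab\,\alpha(\mathcal F,\mathcal G).$$

*Proof.* Let $y_i$ and $z_j$ be the possible values, and put
$$m_{ij}=\Pr(\xi=y_i,\eta=z_j)-\Pr(\xi=y_i)\Pr(\eta=z_j).$$
The scalar covariance bound gives $|\sum m_{ij}s_it_j|\le4\alpha(\mathcal F,\mathcal G)$ for $s_i,t_j\in[-1,1]$. Apply Grothendieck's inequality. ∎

### Maximal correlation for Poisson processes

Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\lambda$ on a space $E$. Every centred square integrable function of $\Pi$ has a chaos expansion $\sum_{k\ge1}I_k^\Pi(f_k)$ with symmetric $f_k\in L^2(\lambda^k)$, and
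$$\mathbb E[I_k^\Pi(f)I_l^\Pi(f')]=1_{\{k=l\}}\,k!\,\langle f,f'\rangle$$
for symmetric $f,f'$ (Last and Penrose, 2017, Chapters 12 and 18). The following consequence is the Poisson analogue of a theorem of Kolmogorov and Rozanov (1960). A related formula for Lévy processes is given by Chang and Chen (2024).

**Lemma 6.** *For $i=1,2$, let $\varphi_i$ be a measurable map defined on a measurable set $E_i\subset E$. Let $\Pi_i$ and $\lambda_i$ be the images of $\Pi|_{E_i}$ and $\lambda|_{E_i}$ under $\varphi_i$, and assume that $\lambda_i$ is $\sigma$-finite. Suppose that*
$$
\Big|\int_{E_1\cap E_2}(f_1\circ\varphi_1)(f_2\circ\varphi_2)\,d\lambda\Big|\le a\|f_1\|_{L^2(\lambda_1)}\|f_2\|_{L^2(\lambda_2)}
$$
*for all square integrable $f_1,f_2$. Then $\rho(\sigma(\Pi_1),\sigma(\Pi_2))\le a$.*

*Proof.* We may assume $a\le1$. The maps $J_if=1_{E_i}\,f\circ\varphi_i$ are isometries from $L^2(\lambda_i)$ into $L^2(\lambda)$. The hypothesis says that $\|J_1^*J_2\|\le a$.

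The process $\Pi_i$ is Poisson with intensity $\lambda_i$, and
$$I_k^{\Pi_i}(f)=I_k^\Pi(J_i^{\otimes k}f).$$
Indeed, for bounded $f$ supported on a product of sets of finite measure, each side is an alternating sum of integrals against factorial measures and powers of the intensity. The two sums agree term by term, by a change of variables. The identity extends to all of $L^2(\lambda_i^k)$ by continuity.

Let $Y_i=\sum_{k\ge1}I_k^{\Pi_i}(f_{i,k})$ be centred square integrable functions of $\Pi_i$. Then
$$
\begin{aligned}
|\mathbb E[Y_1Y_2]|&=\Big|\sum_{k\ge1}k!\,\langle f_{1,k},(J_1^*J_2)^{\otimes k}f_{2,k}\rangle\Big|\\
&\le\sum_{k\ge1}k!\,a^k\|f_{1,k}\|\,\|f_{2,k}\|\le a\|Y_1\|_2\|Y_2\|_2,
\end{aligned}
$$
by the Cauchy–Schwarz inequality. ∎
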